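\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Dsg}{\mathcal D_{\rm Sg}^{\rm gr}}
\newcommand{\uCM}{\underline{\operatorname{CM}}^{\ZZ}}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\RuHom}{\operatorname{R\underline{Hom}}}
\newcommand{\fmod}{\operatorname{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\grmod}{grmod}
\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\GrAut}{GrAut}
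\DeclareMathOperator{\HSL}{HSL}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\fchar}{char}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{setting}[lemma]{Setting}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Mori--Ueyama Theorem]
{A Short Proof of the Mori--Ueyama Theorem on Noncommutative Quotient Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mori and Ueyama found a tilting object in the stable category of graded maximal Cohen-Macaulay modules over a noncommutative Gorenstein isolated quotient singularity $S^G$, and computed its endomorphism algebra. We give a short proof of their theorem. The stable category is a Verdier quotient of the derived category of $S*G$, and the morphisms needed in this quotient can be read off from the degrees in the Koszul complex. The proof uses no noncommutative projective schemes, Orlov embedding, BGG correspondence or cluster tilting theory.
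\end{abstract}

\maketitle

\section{Introduction}

The stable category of graded maximal Cohen-Macaulay modules over a Gorenstein algebra is hard to describe from its definition. A tilting object, when there is one, reduces its study to that of a finite dimensional algebra. Iyama and Takahashi \cite{IT} constructed such an object for the Gorenstein isolated quotient singularities $k[x_1,\dots,x_d]^G$, using the syzygies of $k$ over the polynomial ring. Mori and Ueyama \cite{MU} extended the construction to noncommutative algebras. The purpose of this paper is to give a short proof of their result.

For a finite group $G$ acting on a connected graded algebra $S$, with $|G|$ invertible in $k$, put
\[
e:=\frac1{|G|}\sum_{g\in G}g,\qquad e':=1-e,
\]
and identify $e(S*G)e$ with $S^G$. The remaining notation in the statement is explained in Subsection 1.1 and Section 2.

\begin{theorem}[{\cite[Theorems 1.4, 4.10 and 4.17]{MU}}]\label{thm.intro}
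Let $S$ be a noetherian AS-regular Koszul algebra of dimension $d\geq2$ over $k$, and let $G\leq\HSL(S)$ be a finite subgroup whose order is invertible in $k$. Assume that $S*G/(e)$ is finite dimensional, and put
\[
U:=\bigoplus_{i=1}^d\Omega^i_{S*G}kG(i),\qquad
\Gamma:=\tilde e'\,(G*\nabla(S^!))\,\tilde e'.
\]
\begin{enumerate}
\item $e'Ue$ is a graded maximal Cohen-Macaulay $S^G$-module and a tilting object in $\uCM(S^G)$.
\item Its endomorphism algebra in $\uCM(S^G)$ is $\Gamma$, which is finite dimensional and has finite global dimension.
\item There is a triangle equivalence $\uCM(S^G)\cong\cD^b(\fmod\Gamma)$.
\end{enumerate}
The same holds if $G\leq\HSL(S)$ is replaced by the assumption that $G\leq\GrAut S$ and $S^G$ is AS-Gorenstein.
\end{theorem}

We prove (1) in Theorem \ref{thm.tilt}, (2) and (3) in Theorem \ref{thm.main}, and the last sentence in Proposition \ref{prop.gor}.

The proof of the commutative case in \cite{IT} rests on Auslander-Reiten duality and cluster tilting theory. The proof in \cite{MU} moves Yamaura's tilting object \cite{Y} to $\cD^b(\tails S^G)$ by the BGG correspondence. It then applies Orlov's embedding \cite{O}, following Amiot \cite{A}, and uses cluster tilting to prove generation. Thibault \cite{T} later obtained the equivalence (3) for a larger class of algebras. He combines Orlov's semiorthogonal decomposition, the tilting object of Minamoto and Mori \cite{MM}, and levelled mutations of exceptional collections.

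Our proof needs none of these results. Write $A=S*G$, $\cD=\cD^b(\grmod A)$, $L=e'kG$, and
\[
X:=e'U,\qquad Y:=\bigoplus_{i=1}^dL(i)[-i].
\]
We consider two Verdier quotients of $\cD$:
\[
\cD/\thick\{A(1),\dots,A(d)\}\ \longleftarrow\ \cD\ \longrightarrow\ \cD/\thick\{L(j),eA(j)\}_{j\in\ZZ}\ \cong\ \uCM(S^G).
\]
On the right, $X$ becomes $e'Ue$. On the left, $X$ becomes isomorphic to $Y$. A comparison of degrees shows that neither quotient changes the morphisms between shifts of $X$, and that the left one does not change those between shifts of $Y$. Hence $e'Ue$ has the same self-extensions and endomorphisms as $Y$, and for $Y$ these are given directly by Koszulity. Generation follows because $A$ has finite global dimension.

The individual ideas have precedents. Splitting the objects to be killed into two halves by degree is Orlov's idea \cite{O}, and Lemma \ref{lem.two} is the easy part of its abstract form due to Iyama and Yang \cite[Corollary 1.3]{IY}. Presentations of the singularity category of $eAe$ as a quotient by projective and simple $A$-modules appear in \cite{TV,KY}. The passage between $X$ and $Y$ is a mutation in the sense of Bondal \cite{Bo}, and shifted simple modules play a similar role in \cite{T}. The simplification here comes from killing the simple and the projective modules together, in $\cD^b(\grmod A)$, where each required orthogonality takes one line to check.

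\subsection{Terminology and Notation}
We work over a field $k$. For a noetherian $\mathbb N$-graded algebra $B$, let $\grmod B$ be the category of finitely generated graded right modules with maps of degree zero. We put $M(j)_n=M_{j+n}$ and $\uExt^n_B(M,N)=\bigoplus_j\Ext^n_B(M,N(j))$. We write $\add M$ for the class of summands of finite sums of copies of $M$.

A noetherian connected graded algebra $B$ is \emph{AS-Gorenstein} of dimension $d$ if, on both sides, it has injective dimension $d$ and $\uExt^n_B(k,B)$ is one dimensional for $n=d$ and zero otherwise. It is \emph{AS-regular} if in addition its global dimension is $d$. A module $M\in\grmod B$ over an AS-Gorenstein algebra is \emph{maximal Cohen-Macaulay} if $\uExt^n_B(M,B)=0$ for all $n>0$. The stable category of these modules is $\uCM(B)$, and we put $\Dsg(B):=\cD^b(\grmod B)/\thick\{B(j)\}_{j\in\ZZ}$.

For an AS-regular algebra $S$ of dimension $d$, each $g\in\GrAut S$ acts by a scalar on the line $\uExt^d_S(k,S)$, which is the socle of the top local cohomology of $S$. The inverse of this scalar is the homological determinant $\hdet g$ of \cite{JZ}, and $\HSL(S):=\Ker(\hdet)$.

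In a triangulated category $\cT$, put $\Hom^*(M,N):=\bigoplus_{n\in\ZZ}\Hom(M,N[n])$ and $\End^*(M):=\Hom^*(M,M)$. We write
\[
M\perp N\quad\text{if}\quad\Hom^*(M,N)=0,
\]
and similarly for sets of objects. This relation passes to the thick subcategories generated by either side. An object $T$ is \emph{tilting} if $\End^*(T)$ is concentrated in degree $0$ and $\thick T=\cT$.

Besides the Koszul complex, we use four standard results. The last two are already needed to formulate the theorem and to regard $\uCM(S^G)$ as a singularity category.

\begin{enumerate}
\item[(F1)] \cite[Section II.2.3]{V} Let $\cN$ be a set of objects of $\cT$. If $M\perp\cN$ or $\cN\perp N$, then the map $\Hom^*_{\cT}(M,N)\to\Hom^*_{\cT/\thick\cN}(M,N)$ is bijective.
\item[(F2)] \cite[Section III.2]{G}, \cite[Theorem 3.2]{Mi} An exact functor $F:\cC\to\cC'$ of abelian categories with a fully faithful left adjoint induces equivalences $\cC/\Ker F\cong\cC'$ and $\cD^b(\cC)/\thick(\Ker F)\cong\cD^b(\cC')$.
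\item[(F3)] \cite[Theorem 3.3]{JZ} If $S$ is noetherian AS-regular and $G\leq\HSL(S)$ is finite of order invertible in $k$, then $S^G$ is noetherian AS-Gorenstein.
\item[(F4)] \cite[Theorem 4.4.1]{B} If $B$ is noetherian AS-Gorenstein, then the natural functor $\uCM(B)\to\Dsg(B)$ is a triangle equivalence.
\end{enumerate}

\section{Skew Group Algebras}

Let $S$ be a noetherian AS-regular Koszul algebra of dimension $d\geq2$, and let $G\leq\GrAut S$ be finite of order invertible in $k$. Put $A:=S*G$, so that $gs=g(s)g$ in $A$, and put $R:=eAe\cong S^G$. The algebra $A$ is free of finite rank over $S$ on both sides, and hence noetherian. The idempotent $e$ is central in $A_0=kG$.

\subsection{Linear Resolutions}\label{sub.res}
Write $S=T(V)/(W_2)$ with $V=S_1$ and $W_2\subset V\otimes V$. Put $W_0=k$, $W_1=V$, and $W_i=\bigcap_{s+t+2=i}V^{\otimes s}\otimes W_2\otimes V^{\otimes t}$ for $i\geq2$. The minimal free resolution of $k_S$ is the Koszul complex $K_\bullet=W_\bullet\otimes S$ \cite[Theorem 2.6.1]{BGS}, on which $G$ acts diagonally. It has length $d$, so the degree $-d$ part of $\uExt^d_S(k,S)$ is $W_d^*\neq0$. As $\uExt^d_S(k,S)$ is a line, it equals $W_d^*$. Thus $\dim_kW_d=1$, and
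\begin{equation}\label{eq.hdet}
G\leq\HSL(S)\iff G\text{ acts trivially on }W_d.
\end{equation}

The complex $K_\bullet\otimes_SA=W_\bullet\otimes A$ is the minimal resolution of $k\otimes_SA=kG$ over $A$. It is a complex of $kG$-$A$ bimodules via $g(w\otimes a)=g(w)\otimes ga$, and $\Omega^i_AkG$ is the image of its $i$-th differential. Put
\[
L:=e'kG,\qquad P_i:=e'(W_i\otimes A)\in\add A(-i),\qquad\Omega^iL:=e'\Omega^i_AkG.
\]
Then $Le=0$, $P_0=e'A$, and $P_\bullet$ is a projective resolution of $L$. For $i\geq1$ we have exact sequences
\begin{gather}
0\to\Omega^iL\to P_{i-1}\to\cdots\to P_0\to L\to0,\label{eq.right}\\
0\to P_d\to\cdots\to P_i\to\Omega^iL\to0,\label{eq.left}
\end{gather}
where $\Omega^iL=0$ for $i>d$.

\begin{setting}\label{set}
In addition to the above, assume the following.
\begin{enumerate}
\item $G\leq\HSL(S)$, so that $P_d\cong e'A(-d)$ by \eqref{eq.hdet}.
\item $A/(e)$ is finite dimensional.
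\end{enumerate}
Put $\cD:=\cD^b(\grmod A)$, $X:=e'U=\bigoplus_{i=1}^d\Omega^iL(i)$ and $Y:=\bigoplus_{i=1}^dL(i)[-i]$.
\end{setting}

\begin{lemma}\label{lem.perp}
In Setting \ref{set}, the following hold in $\cD$.
\begin{enumerate}
\item $A(i)\perp A(j)$ if $i>j$, and $A(i)\perp L(j)$ if $i\neq j$.
\item $\Hom(L(i),L(j)[n])=0$ unless $n=i-j\geq0$.
\item $L(i)\perp A(j)$ if $i\neq j+d$.
\item $eA(j)\perp L(i)$ and $L(i)\perp eA(j)$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a module $M$ we have $\Hom^*(A(i),M)=M_{-i}$.

(2) This space vanishes for $n<0$. For $n\geq0$ it is a subquotient of $\Hom_A(P_n(i),L(j))$, and $P_n(i)\in\add A(i-n)$.

(3) The space $\Ext^n_A(L(i),A(j))$ is a summand of $\Ext^n_A(kG(i),A(j))\cong\uExt^n_S(k,A)_{j-i}$. Since $A_S\cong S^{|G|}$, it vanishes unless $n=d$ and $j-i=-d$.

(4) The first claim holds because $Le=0$. For the second, the proof of (3) leaves only $\Ext^d_A(L,eA(-d))$ to consider. This is a quotient of $\Hom_A(P_d,eA(-d))\cong e(kG)e'=0$.
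\end{proof}

\subsection{Koszul Duals and Beilinson Algebras}
For $B=S$ or $A$, let $B^!:=\bigoplus_n\Ext^n_B(B_0,B_0(-n))$ with the Yoneda product. The Beilinson algebra $\nabla(B^!)$ consists of the matrices $(b_{pq})_{0\leq p,q<d}$ with $b_{pq}\in B^!_{q-p}$, multiplied by the rule $(a_{pq})(b_{pq})=(\sum_ra_{rq}b_{pr})$.

The group $G$ acts naturally on $S^!$, and entrywise on $\nabla(S^!)$. For either algebra $E$, we write $G*E$ for $kG\otimes E$ with the relations $g\xi g^{-1}=g(\xi)$. Finally, $\tilde e':=\diag(e',\dots,e')\in G*\nabla(S^!)$.

The following is well known (see \cite{Ma}). It serves only to put the endomorphism algebra in the stated form.

\begin{lemma}\label{lem.dual}
$A^!\cong G*S^!$, and hence $\nabla(A^!)\cong G*\nabla(S^!)$, by isomorphisms which are the identity on $kG$.
\end{lemma}

\begin{proof}
We have $A^!_0=kG$, acting on $A_0$ by left multiplication. The exact functor $-\otimes_SA$ gives an algebra map $\iota:S^!\to A^!$. If a chain map $\varphi$ on $K_\bullet$ represents $\xi\in S^!$, then $g\varphi g^{-1}$ represents $g(\xi)$, and $g(\varphi\otimes1)g^{-1}=g\varphi g^{-1}\otimes1$ on $K_\bullet\otimes_SA$. So $g\otimes\xi\mapsto g\iota(\xi)$ is an algebra map $G*S^!\to A^!$. In degree $n$ it is the canonical bijection $kG\otimes W_n^*\to\Hom_k(W_n,kG)$.
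\end{proof}

\section{Verdier Quotients}

\begin{lemma}\label{lem.two}
Let $M$ be an object and $\cE,\cF$ sets of objects of a triangulated category $\cT$. If $\cE\perp\cF$, $\cE\perp M$ and $M\perp\cF$, then the functor $\cT\to\cT/\thick(\cE\cup\cF)$ is bijective on $\End^*(M)$.
\end{lemma}

\begin{proof}
By (F1), dividing by $\thick\cE$ changes neither $\End^*(M)$ nor $\Hom^*(M,F)$ for $F\in\cF$. So $M\perp\cF$ still holds in $\cT/\thick\cE$. By (F1) again, dividing further by $\thick\cF$ does not change $\End^*(M)$.
\end{proof}

\begin{lemma}\label{lem.quot}
In Setting \ref{set}, the functor $M\mapsto Me$ induces triangle equivalences
\[
\cD/\thick\{L(j)\}_{j\in\ZZ}\cong\cD^b(\grmod R),\qquad
\cD/\thick\{L(j),eA(j)\}_{j\in\ZZ}\cong\Dsg(R).
\]
\end{lemma}

\begin{proof}
For $M\in\grmod A$ the $R$-module $Me$ is noetherian, because $NAe=N$ for each submodule $N\subset Me$. The exact functor $(-)e:\grmod A\to\grmod R$ has the left adjoint $-\otimes_ReA$, which is fully faithful since $(N\otimes_ReA)e=N$.

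If $Me=0$, then $M$ is a finitely generated $A/(e)$-module, and so it is finite dimensional. It is therefore filtered by finitely many modules $M_{\geq n}/M_{\geq n+1}\in\add L(-n)$. Thus the kernel of $(-)e$ generates $\thick\{L(j)\}_{j\in\ZZ}$, and (F2) gives the first equivalence. It sends $eA(j)$ to $R(j)$, which gives the second.
\end{proof}

\section{Stable Categories}

\subsection{Tilting Objects}
Shifting \eqref{eq.left} and \eqref{eq.right} by $(i)$ for $1\leq i\leq d$, we obtain
\begin{align}
X&\in\thick\{A(j)\mid -d<j\leq0\},\label{eq.X1}\\
X&\in\thick\{A(j),L(j)\mid1\leq j\leq d\}.\label{eq.X2}
\end{align}

\begin{lemma}\label{lem.ff}
In Setting \ref{set}, the functor $(-)e$ induces an isomorphism $\End^*_{\cD}(X)\cong\End^*_{\Dsg(R)}(Xe)$.
\end{lemma}

\begin{proof}
Split the objects killed in Lemma \ref{lem.quot} into the two sets
\[
\cE:=\{L(j)\}_{j\leq0}\cup\{eA(j)\}_{j\geq1},\qquad
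\cF:=\{L(j)\}_{j\geq1}\cup\{eA(j)\}_{j\leq0}.
\]
We check the hypotheses of Lemma \ref{lem.two}.
\begin{itemize}
\item $\cE\perp\cF$, by Lemma \ref{lem.perp} (1), (2) and (4).
\item $\cE\perp X$, by \eqref{eq.X1} and Lemma \ref{lem.perp} (1) and (3).
\item $X\perp L(j)$ for $j\geq1$, by \eqref{eq.X1} and Lemma \ref{lem.perp} (1).
\item $X\perp eA(j)$ for $j\leq0$, by \eqref{eq.X2} and Lemma \ref{lem.perp} (1) and (4).\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem.XY}
In Setting \ref{set}, $\End^*_{\cD}(X)\cong\End^*_{\cD}(Y)$ as graded algebras, and both are concentrated in degree $0$.
\end{lemma}

\begin{proof}
Put $\cW:=\{A(1),\dots,A(d)\}$. We have $\cW\perp X$ by \eqref{eq.X1} and Lemma \ref{lem.perp} (1), and $Y\perp\cW$ by Lemma \ref{lem.perp} (3). By (F1), both algebras may be computed in $\cD/\thick\cW$. There the projective terms of \eqref{eq.right}, shifted by $(i)$, vanish for $1\leq i\leq d$. Hence $\Omega^iL(i)\cong L(i)[-i]$, and $X\cong Y$ in this quotient. Finally, $\Hom(L(i)[-i],L(j)[-j][n])=0$ for $n\neq0$ by Lemma \ref{lem.perp} (2).
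\end{proof}

\begin{lemma}\label{lem.gen}
In Setting \ref{set}, $\thick(Xe)=\Dsg(R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.quot}, it suffices to show that $\cC:=\thick\{X,L(j),eA(j)\}_{j\in\ZZ}$ is all of $\cD$. Every $M\in\grmod A$ is a summand of $M\otimes_SA$, via $m\mapsto|G|^{-1}\sum_gmg\otimes g^{-1}$, and has a finite free resolution over $S$. So $\cD=\thick\{A(j)\}_{j\in\ZZ}$, and we only need $e'A(j)\in\cC$ for all $j$.

For $j\geq1$ we use induction on $j$ and the exact sequence
\[
0\to\Omega^jL(j)\to P_{j-1}(j)\to\cdots\to P_1(j)\to e'A(j)\to L(j)\to0.
\]
Its first term is zero or a summand of $X$, and $P_m(j)\in\add A(j-m)\subset\cC$ for $0<m<j$. Hence $e'A(j)\in\cC$.

For $j\leq0$ we use descending induction on $j$. Since $P_d\cong e'A(-d)$, there is an exact sequence
\[
0\to e'A(j)\to P_{d-1}(j+d)\to\cdots\to P_0(j+d)\to L(j+d)\to0.
\]
Here $P_m(j+d)\in\add A(j+d-m)\subset\cC$ for $m<d$. Hence $e'A(j)\in\cC$.
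\end{proof}

\begin{theorem}\label{thm.tilt}
In Setting \ref{set}, $e'Ue=Xe$ is a graded maximal Cohen-Macaulay module and a tilting object in $\uCM(S^G)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.perp} (4), $L(i)\perp eA(j)$ for all $i,j$. So (F1) and Lemma \ref{lem.quot} give
\begin{equation}\label{eq.ext}
\uExt^n_R(Me,R)\cong\uExt^n_A(M,eA)\qquad(M\in\grmod A,\ n\geq0).
\end{equation}
For $M=\Omega^iL$ and $n>0$, the right side is $\uExt^{n+i}_A(L,eA)=0$. Thus $Xe$ is maximal Cohen-Macaulay. By Lemmas \ref{lem.ff}, \ref{lem.XY} and \ref{lem.gen}, it is a tilting object in $\Dsg(R)$, which is $\uCM(S^G)$ by (F3) and (F4).
\end{proof}

\subsection{Endomorphism Algebras}

\begin{theorem}\label{thm.main}
In Setting \ref{set}, the endomorphism algebra of $e'Ue$ in $\uCM(S^G)$ is $\Gamma=\tilde e'(G*\nabla(S^!))\tilde e'$. It is finite dimensional of finite global dimension, and $\uCM(S^G)\cong\cD^b(\fmod\Gamma)$ as triangulated categories.
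\end{theorem}

\begin{proof}
We have $\Hom_{\cD}(kG(i)[-i],kG(j)[-j])=A^!_{i-j}$, and composition is the Yoneda product. Placing this space in position $(d-i,d-j)$ identifies $\End_{\cD}(\bigoplus_{i=1}^dkG(i)[-i])$ with $\nabla(A^!)$. The summand $Y$ is the image of $\tilde e'$. By Lemmas \ref{lem.ff}, \ref{lem.XY} and \ref{lem.dual},
\[
\End_{\Dsg(R)}(Xe)\cong\End_A(X)\cong\End_{\cD}(Y)\cong\tilde e'\nabla(A^!)\tilde e'\cong\Gamma.
\]
This is a finite dimensional triangular matrix algebra whose diagonal blocks $e'kGe'$ are semisimple. So its global dimension is finite, and $\cD^b(\fmod\Gamma)\cong\mathcal K^b(\proj\Gamma)$.

The isomorphism $\Gamma\cong\End_A(X)$ makes $Xe$ a $\Gamma$-$R$ bimodule. The triangle functor
\[
-\otimes_\Gamma Xe:\mathcal K^b(\proj\Gamma)\to\Dsg(R)
\]
is bijective on $\End^*(\Gamma)$ by Lemmas \ref{lem.ff} and \ref{lem.XY}. Since $\Gamma$ generates the source, the functor is fully faithful. Idempotents split in the source, so the essential image is thick, and it is all of $\Dsg(R)$ by Lemma \ref{lem.gen}.
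\end{proof}

\subsection{The Gorenstein Condition}
This completes the proof of Theorem \ref{thm.intro} for $G\leq\HSL(S)$. Setting 4.3 of \cite{MU} asks only that $S^G$ be AS-Gorenstein. We show that this gives no further cases.

\begin{proposition}\label{prop.gor}
Let $S$ and $G\leq\GrAut S$ be as at the beginning of Section 2. If $A/(e)$ is finite dimensional and $R$ is AS-Gorenstein, then $G\leq\HSL(S)$.
\end{proposition}

\begin{proof}
Put $C:=\RuHom_R(Ae,R)$. This is a complex of graded right $A$-modules with finitely many nonzero cohomology modules, each of them left bounded. It satisfies $Ce\cong R$, and $\RuHom_A(M,C)\cong\RuHom_R(Me,R)$ by adjunction. Taking $M=k\otimes_SA$ and using that $k$ is perfect over $S$, we get
\[
C\otimes^{\mathbf L}_Sk(d)[-d]\cong\RuHom_S(k,C)\cong\RuHom_R(k,R).
\]
The right side is one dimensional, so the minimal free resolution of $C$ over $S$ has total rank one. As $Ce\cong R$, it follows that $C$ is a module in cohomological degree $0$, free of rank one over $S$.

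The natural map $eA\to C$ becomes bijective after applying $(-)e$, so its kernel and cokernel are finite dimensional. Both $eA$ and $C$ are free over $S$. Hence the kernel is zero and the cokernel has projective dimension at most $1$ over $S$. A nonzero finite dimensional $S$-module has projective dimension $d\geq2$, so $eA\cong C$. Therefore $\RuHom_A(L,eA)\cong\RuHom_R(Le,R)=0$.

Since $\Hom_A(P_{d-1},eA(-d))=0$ for degree reasons, we obtain
\[
\Hom_A(P_d,eA(-d))=\Ext^d_A(L,eA(-d))=0.
\]
So the right $kG$-module $e'(W_d\otimes kG)$ generating $P_d$ has no trivial summand. This means that $e'W_d\cong e'(W_d\otimes kG)e=0$, and \eqref{eq.hdet} applies.
\end{proof}

\section{An Example}

\begin{example}\label{ex}
Let $S$ be a noetherian AS-regular Koszul algebra of even dimension $d\geq2$, with $\fchar k\neq2$. Let $G$ be the group of order two whose generator acts on $S_n$ by $(-1)^n$. It acts trivially on $W_d\subset V^{\otimes d}$. For $x\in S_1$ we have $e'x=xe$ and $ex=xe'$, so $A/(e)=k$. Thus we are in Setting \ref{set}.

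The space $e'A^!_ne'$ is $S^!_n$ for even $n$ and zero for odd $n$. For instance, if $S=k[x_1,\dots,x_4]$, then $\Gamma$ is the product of two copies of the path algebra of the quiver with two vertices and $\dim_kS^!_2=6$ parallel arrows.
\end{example}

\begin{remark}
In the proof of \cite[Lemma 4.4]{MU}, the vanishing of $\Hom_R(e'Ue,R(j))$ for $j\leq0$ is derived from a surjection onto $e'U$ from a sum of copies of $e'A$. Such a surjection need not exist: in Example \ref{ex}, the summand $\Omega^1L(1)$ is generated by $e'A_1=e'A_1e$. The vanishing itself is correct. It follows from \eqref{eq.ext} and the last item in the proof of Lemma \ref{lem.ff}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} C. Amiot, \emph{Preprojective algebras, singularity categories and orthogonal decompositions}, in: Algebras, Quivers and Representations, Abel Symp. 8, Springer, 2013, 1--11.

\bibitem{BGS} A. Beilinson, V. Ginzburg and W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996), 473--527.

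\bibitem{Bo} A. I. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. 34 (1990), 23--42.

\bibitem{B} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay Modules and Tate Cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{G} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962), 323--448.

\bibitem{IT} O. Iyama and R. Takahashi, \emph{Tilting and cluster tilting for quotient singularities}, Math. Ann. 356 (2013), 1065--1105.

\bibitem{IY} O. Iyama and D. Yang, \emph{Quotients of triangulated categories and equivalences of Buchweitz, Orlov and Amiot--Guo--Keller}, arXiv:1702.04475.

\bibitem{JZ} P. J\o rgensen and J. J. Zhang, \emph{Gourmet's guide to Gorensteinness}, Adv. Math. 151 (2000), 313--345.

\bibitem{KY} M. Kalck and D. Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. 301 (2016), 973--1021.

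\bibitem{Ma} R. Mart\'inez-Villa, \emph{Skew group algebras and their Yoneda algebras}, Math. J. Okayama Univ. 43 (2001), 1--16.

\bibitem{MM} H. Minamoto and I. Mori, \emph{The structure of AS-Gorenstein algebras}, Adv. Math. 226 (2011), 4061--4095.

\bibitem{Mi} J. Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra 141 (1991), 463--483.

\bibitem{MU} I. Mori and K. Ueyama, \emph{Stable categories of graded maximal Cohen-Macaulay modules over noncommutative quotient singularities}, Adv. Math. 297 (2016), 54--92. References are to the version arXiv:1507.06377.

\bibitem{O} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, in: Algebra, Arithmetic, and Geometry, Vol. II, Progr. Math. 270, Birkh\"auser, 2009, 503--531.

\bibitem{TV} L. de Thanhoffer de V\"olcsey and M. Van den Bergh, \emph{Explicit models for some stable categories of maximal Cohen-Macaulay modules}, Math. Res. Lett. 23 (2016), 1507--1526.

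\bibitem{T} L.-P. Thibault, \emph{Tilting objects in singularity categories and levelled mutations}, arXiv:2004.02655.

\bibitem{V} J.-L. Verdier, \emph{Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes}, Ast\'erisque 239 (1996).

\bibitem{Y} K. Yamaura, \emph{Realizing stable categories as derived categories}, Adv. Math. 248 (2013), 784--819.

\end{thebibliography}

\end{document}
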